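\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage{palatino}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\forr}{\operatorname{forr}}
\newcommand{\tv}{\operatorname{TV}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\yes}{\textsf{yes}\xspace}
\newcommand{\no}{\textsf{no}\xspace}

\title{Forrious, Faster: A Short and Tight Non-Adaptive\\ Lower Bound for Extremal Forrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{extremal Forrelation problem} asks whether two Boolean functions on $n$ bits have Forrelation $1$ or $-1$. A single quantum query answers it without error, while Canonne, Chen, and Mestre recently proved that non-adaptive classical algorithms need $2^{n/2-O(\sqrt n)}$ queries. We give a short, self-contained proof of their theorem, for the same hard instances, by bounding the bias of each parity of the answers. The argument also removes the loss in the exponent: the non-adaptive query complexity is $\Theta(2^{n/2})$.
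\end{abstract}

\section{Introduction}\label{sec:intro}

The query model, which charges an algorithm only for the input values it reads, is one of the few places where exponential quantum speedups can be proved unconditionally. A central example is Aaronson's \emph{Forrelation} problem~\cite{Aar10}: decide whether one Boolean function on $n$ bits is correlated or anticorrelated with the Fourier transform of another. One quantum query gives a constant advantage, whereas Aaronson and Ambainis~\cite{AA18} showed that classical algorithms need $\widetilde\Omega(2^{n/2})$ queries. Their hard instances come from rounding Gaussians, and have correlation about $2/\pi$.

Girish and Servedio~\cite{GS26} took up the \emph{extremal} case, in which the correlation is exactly $\pm1$ and the quantum algorithm never errs. Using bent functions, they proved a lower bound of $\widetilde\Omega(2^{n/4})$ and conjectured one of $\widetilde\Omega(2^{n/2})$. Canonne, Chen, and Mestre~\cite{CCM26} then added a random permutation to the construction, and obtained $2^{n/2-O(\sqrt n)}$ for non-adaptive algorithms. We reprove their result in a sharper form.

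\begin{theorem}[Informal, see \cref{thm:main}]\label{thm:informal}
The non-adaptive classical query complexity of extremal Forrelation is $\Theta(2^{n/2})$.
\end{theorem}

\noindent The upper bound was already known~\cite{AA18,BGGS21}. Like that of~\cite{CCM26}, our lower bound does not cover adaptive algorithms, and so it settles only the non-adaptive case of the conjecture. In fact, \cite{CCM26} sketches an adaptive algorithm solving these instances with $\widetilde O(2^{3n/8})$ queries.

\paragraph{Why a second proof?} The only earlier proof we know of is the one in~\cite{CCM26}, and most of its effort goes into understanding a random matching \emph{conditioned on the answers to the queries}. It encodes this conditioning in a ``pinning graph,'' expresses a likelihood ratio through the perfect matchings of that graph, bounds its second moment by splitting pairs of matchings into paths and cycles, and estimates the resulting probabilities by a switching argument. The last step needs the hidden subspace to be ``$r$-good,'' and optimizing $r$ is what costs $O(\sqrt n)$ in the exponent. We never condition on the answers, and need none of these steps. The only matching we analyze is a uniformly random one.

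\paragraph{Notation.} Throughout, $n\geq2$ is even, $m=n/2$, and $M=2^m$. We write $\langle\cdot,\cdot\rangle$ for the standard inner product on $\F_2^n$, and $\chi_f=(-1)^f$ for $f\colon\F_2^n\to\F_2$.

\subsection{High-level overview}

\paragraph{From algorithms to transcripts.} Once its coins are fixed, a non-adaptive algorithm reads its input on a fixed set $Q\subseteq\F_2^n$ of at most $q$ points. We let it see both functions at these points, and call $(f(x),g(x))_{x\in Q}$ the \emph{transcript}. The instances below depend on a bit $s$, which is the answer to the problem, and $\mu_s$ denotes the distribution of the transcript. If an algorithm is correct with probability $2/3$ on every instance, then some fixing of its coins distinguishes $s=0$ from $s=1$ with advantage $1/3$, so that $\|\mu_0-\mu_1\|_{\tv}\geq1/3$ for the corresponding $Q$.

\subsubsection{The Hard Instances}\label{sec:construction}

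We use the distribution of~\cite{CCM26} unchanged, and describe it as a random labeled matching.
\begin{enumerate}
\item Draw a uniformly random $m$-dimensional subspace $K$ of $\F_2^n$. Form the complete bipartite graph whose \emph{left vertices} are the $M$ cosets $C$ of $K$ and whose \emph{right vertices} are the $M$ cosets $D$ of $K^\perp$. (The two sides are kept distinct even if $K=K^\perp$.) Let $\phi_C\in C$ and $\psi_D\in D$ be the lexicographically smallest elements.
\item Draw a uniformly random perfect matching $\pi$ of this graph. The vertex matched to $v$ is the \emph{partner} of $v$.
\item Label each edge of $\pi$ with an independent uniform bit.
\end{enumerate}
For each edge $(C,D)$ of $\pi$, with bit $h$, set
\begin{equation}\label{eq:instance}
f(x)=\langle x,\psi_D\rangle+h\quad(x\in C),
\qquad\qquad
g(y)=\langle\phi_C,y+\psi_D\rangle+h+s\quad(y\in D).
\end{equation}
The instance is $(\chi_f,\chi_g)$. Note that $f$ is affine on each left vertex, and $g$ on each right vertex.

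\subsubsection{Outline of the argument}

Fix $K$. Some answers are forced by others, because $f$ and $g$ are affine on cosets. We discard those, and show that the remaining answers are close to uniformly random bits, whatever the value of $s$. By the XOR lemma, it is enough to show that their parities have small bias.

A parity that involves $k$ vertices is a product of $k$ fair signs, each depending only on the matching edge at one vertex. For any such product, a short induction bounds the squared bias by $O(k/M)^k$. On the other hand, there are at most $(eW/k)^k$ such parities, where $W$ counts the affinely independent sets of queries inside a coset. The factors $k^k$ cancel and leave a geometric series in $W/M$. Since $W$ is about $2q$ on average over $K$, the distance is $O(q/M)$.

\paragraph{What is borrowed, and what is new?} The instances, and the idea of measuring the queries in a coset by their affine dimension, are from~\cite{CCM26}. The XOR lemma is classical, and usually credited to Vazirani (see~\cite{Gol11}). The induction in \cref{lem:sampling} is that of Eberhard, Manners, and Mrazovi\'c~\cite[Section~6]{EMM19} and Eberhard~\cite[Lemma~4.1]{Ebe17}, adapted to allow a set of forbidden values. Eberhard~\cite{Ebe17} and Dinur~\cite{Din24} used Fourier estimates of this kind to show that sums of random permutations are close to uniform. What we add is a version for a matching observed from both sides (\cref{lem:matching}), and the count that turns it into a Forrelation lower bound. Everything we use is proved below.

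\paragraph{Organization.} \Cref{sec:prelim} collects definitions and standard facts, and \cref{sec:main} proves the lower bound. \Cref{app:upper} gives the matching upper bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boolean Functions}

The Fourier transform of $F\colon\F_2^n\to\mathbb R$ is $\widehat F(y)=2^{-n}\sum_xF(x)(-1)^{\langle x,y\rangle}$.

\begin{definition}[Extremal Forrelation]
For $F,G\colon\F_2^n\to\{-1,1\}$, let $\forr(F,G)=M^{-1}\sum_y\widehat F(y)G(y)$. Given query access to $F$ and $G$, the \emph{extremal Forrelation problem} is to distinguish $\forr(F,G)=1$ (a \yes-instance) from $\forr(F,G)=-1$ (a \no-instance).
\end{definition}

For a distribution $\nu$ on $\F_2^N$ and $T\subseteq[N]$, the \emph{bias} of the parity $T$ is $b_\nu(T)=\E_{z\sim\nu}(-1)^{\sum_{i\in T}z_i}$.

\begin{lemma}[XOR lemma]\label{lem:xor}
If $\mathcal U$ is uniform on $\F_2^N$, then $\|\nu-\mathcal U\|_{\tv}\leq\frac12\big(\sum_{T\neq\emptyset}b_\nu(T)^2\big)^{1/2}$.
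\end{lemma}
\begin{proof}
By Cauchy--Schwarz and then Parseval,
\[
\Big(\sum_z|\nu(z)-2^{-N}|\Big)^2\leq2^N\sum_z\big(\nu(z)-2^{-N}\big)^2=\sum_{T\neq\emptyset}b_\nu(T)^2.\qedhere
\]
\end{proof}

\subsection{Linear Algebra}

A set $P\subseteq\F_2^n$ is \emph{affinely independent} if none of its nonempty subsets of even size sums to zero. Equivalently, the $|P|-1$ differences between one point of $P$ and the others are linearly independent. If $A$ is a maximal affinely independent subset of $X$, then each point of $X$ is a sum of an odd number of points of $A$. Hence the values of an affine function on $A$ determine its values on $X$.

\begin{lemma}\label{lem:subspace}
An affinely independent set of $t\geq1$ points lies within a single coset of the random subspace $K$ with probability at most $M^{-(t-1)}$. The same is true for $K^\perp$.
\end{lemma}
\begin{proof}
The event says that $K$ contains $t-1$ given linearly independent vectors, which is impossible if $t-1>m$. Otherwise, by symmetry, its probability is the fraction of linearly independent $(t-1)$-tuples that lie in a fixed $m$-dimensional subspace, namely $\prod_{i=0}^{t-2}\frac{M-2^i}{M^2-2^i}\leq M^{-(t-1)}$. Finally, $K\mapsto K^\perp$ permutes the $m$-dimensional subspaces, so $K^\perp$ is distributed as $K$.
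\end{proof}

\section{Main result: an \texorpdfstring{$\Omega(2^{n/2})$}{Omega(2 to the n/2)} Non-Adaptive Lower Bound}\label{sec:main}

\subsection{The Statement}

\begin{theorem}\label{thm:main}
For every set $Q$ of at most $q$ queries,
\[
\|\mu_0-\mu_1\|_{\tv}\leq\frac{25\,q}{M}.
\]
Consequently, a non-adaptive algorithm solving extremal Forrelation with probability at least $2/3$ makes at least $2^{n/2}/75$ queries.
\end{theorem}

For the same $\mu_0$ and $\mu_1$, the bound of~\cite[Theorem~3]{CCM26} is $2\binom{q}{r+2}M^{-(r+1)}+2\cdot4^{r+1}q/M$, for any integer $1\leq r<m$. Its second term is at least $32q/M$, so \cref{thm:main} implies it for all $q$ and $r$.

\paragraph{Roadmap.} \Cref{sec:properties} checks that the instances are valid and identifies the fair signs. \Cref{sec:bias} bounds the bias of a product of such signs, and \cref{sec:together} sums these bounds.

\subsection{Two Properties of the Instances}\label{sec:properties}

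\begin{lemma}\label{lem:valid}
Every instance of \cref{sec:construction} has $\forr(\chi_f,\chi_g)=(-1)^s$.
\end{lemma}
\begin{proof}
Fix $y$. For an edge $(C,D)$ of $\pi$ with bit $h$, substituting $x=\phi_C+u$ gives
\[
\sum_{x\in C}(-1)^{f(x)+\langle x,y\rangle}=(-1)^{h+\langle\phi_C,y+\psi_D\rangle}\sum_{u\in K}(-1)^{\langle u,y+\psi_D\rangle}.
\]
This equals $M(-1)^{g(y)+s}$ if $y+\psi_D\in K^\perp$, that is, if $y\in D$, and it equals $0$ otherwise. Summing over the edges, $\widehat{\chi_f}(y)=(-1)^s\chi_g(y)/M$, and the claim follows.
\end{proof}

\begin{definition}[Pieces]
Given $Q$ and $K$, a \emph{piece} is a vertex $v$ together with a nonempty affinely independent set $P\subseteq Q\cap v$. Its \emph{sign} is $\prod_{x\in P}\chi_f(x)$ if $v$ is a left vertex, and $\prod_{x\in P}\chi_g(x)$ if $v$ is a right vertex. We write $W$ for the number of pieces.
\end{definition}

\begin{lemma}\label{lem:fair}
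Fix $K$ and $s$. The sign of a piece $(v,P)$ is a function of the partner of $v$ and of the bit on the edge at $v$, and it has mean zero.
\end{lemma}
\begin{proof}
The first assertion is read off~\eqref{eq:instance}. If $|P|$ is odd, flipping the bit flips the sign, so the mean is zero. If $|P|$ is even, then $\sigma=\sum_{x\in P}x$ is nonzero by affine independence. For a left vertex, $\sigma\in K$ and the sign is $(-1)^{\langle\sigma,\psi_D\rangle}$, where the partner $D$ is uniform. The function $y\mapsto(-1)^{\langle\sigma,y\rangle}$ has mean zero on $\F_2^n$ and is constant on each coset of $K^\perp$, so the sign has mean zero. For a right vertex, $\sigma\in K^\perp$, the sign is $(-1)^{\langle\phi_C,\sigma\rangle}$, and the same reasoning applies.
\end{proof}

\subsection{Fair Signs, and How They Multiply}\label{sec:bias}

This subsection is only about random matchings. Fix an integer $1\leq k\leq M/2$, and let
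\[
\delta=\frac{k}{M-k}\leq1.
\]
We first treat signs that all sit on one side of the graph.

\begin{lemma}[One side]\label{lem:sampling}
Let $\Omega$ be a set of size $M$, and let $z_1,\dots,z_\ell$ be sampled without replacement from $\Omega\setminus B$, where $B\subseteq\Omega$ and $|B|+\ell\leq k$. If at least $p$ of the functions $\xi_1,\dots,\xi_\ell\colon\Omega\to[-1,1]$ sum to zero over $\Omega$, then $\big|\E\prod_{i=1}^\ell\xi_i(z_i)\big|\leq\delta^{p/2}$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. The bound is trivial when $p\leq0$, which covers $\ell=0$. Otherwise, reorder the functions so that $\xi_\ell$ sums to zero. Its sum over the values available to $z_\ell$ is then minus its sum over the unavailable ones:
\[
\E\big[\xi_\ell(z_\ell)\mid z_1,\dots,z_{\ell-1}\big]=-\frac{1}{M-|B|-\ell+1}\Big(\sum_{b\in B}\xi_\ell(b)+\sum_{j<\ell}\xi_\ell(z_j)\Big).
\]
Multiply by $\prod_{i<\ell}\xi_i(z_i)$ and take expectations. There are at most $k$ terms. In each of them, the extra factor is either a constant in $[-1,1]$ or can be absorbed into a single $\xi_j$, which leaves at least $p-2$ functions summing to zero. By induction each term has absolute value at most $\delta^{(p-2)/2}$, so the total is at most $\frac{k}{M-k}\,\delta^{(p-2)/2}=\delta^{p/2}$.
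\end{proof}

With signs on both sides, one edge may carry two of them and destroy their cancellation. Such an edge costs a factor $1/\delta$, but it is correspondingly unlikely.

\begin{lemma}[Both sides]\label{lem:matching}
Let $S$ be a set of $k$ vertices. For each $v\in S$, let $\xi_v\in\{-1,1\}$ be a mean-zero function of the partner of $v$ and of the bit on the edge at $v$. Then $\big|\E\prod_{v\in S}\xi_v\big|\leq(2\delta)^{k/2}$.
\end{lemma}
\begin{proof}
Let $I$ and $J$ be the parts of $S$ on the two sides, named so that $|I|\leq k/2$. Let $L$ be the set of edges of $\pi$ between $I$ and $J$. Condition on $L$ and on the bits of its edges, and write $j=|L|$. This fixes $2j$ of the signs.

The other $|I|-j$ vertices of $I$ have distinct partners outside $J$, and the other $|J|-j$ vertices of $J$ have distinct partners outside $I$. Every such choice of partners extends to exactly $(M-k+j)!$ perfect matchings, so the two lists of partners are independent samples without replacement. These $k-2j$ vertices lie on distinct edges outside $L$, so we can average over their bits separately. Doing so turns each of their signs into a $[-1,1]$-valued function of the partner alone, which sums to zero over the opposite side. Applying \cref{lem:sampling} once with $B=J$ and once with $B=I$, the conditional expectation of $\prod_{v\in S}\xi_v$ has absolute value at most
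\[
\delta^{(|I|-j)/2}\cdot\delta^{(|J|-j)/2}=\delta^{k/2-j}.
\]
Any $j$ given vertices of $I$ are all matched into $J$ with probability at most $(|J|/M)^j\leq\delta^j$. Hence $\Pr[|L|=j]\leq\binom{|I|}{j}\delta^j$, and
\[
\Big|\E\prod_{v\in S}\xi_v\Big|\leq\sum_{j=0}^{|I|}\binom{|I|}{j}\delta^j\,\delta^{k/2-j}=2^{|I|}\delta^{k/2}\leq(2\delta)^{k/2}.\qedhere
\]
\end{proof}

\subsection{Summing up: Proof of \texorpdfstring{\cref{thm:main}}{the Main Theorem}}\label{sec:together}

\begin{lemma}\label{lem:fixedK}
For every $K$, we have $\|\mu_0(\cdot\mid K)-\mu_1(\cdot\mid K)\|_{\tv}\leq12\,W/M$.
\end{lemma}
\begin{proof}
We may assume $W\leq M/12$. For each vertex $v$, fix a maximal affinely independent subset $A_v$ of $Q\cap v$. Keep only the values of $f$ on $A_v$ for the left vertices, and of $g$ on $A_v$ for the right vertices, and let $\nu_s$ be the distribution of these bits given $K$. They determine the whole transcript, by a rule that does not depend on $s$. It therefore suffices to bound $\|\nu_0-\nu_1\|_{\tv}$.

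A nonempty parity of these bits selects a nonempty subset of $A_v$ at each of $k\geq1$ distinct vertices. Its bias is thus the expected product of the signs of $k$ pieces at distinct vertices. In particular $k\leq W\leq M/12$, and at most $\binom Wk\leq(eW/k)^k$ parities have a given value of $k$. By \cref{lem:fair}, the bias is zero when $k=1$, and \cref{lem:matching} applies when $k\geq2$. Since $2e/(M-k)\leq6/M$ and $6W/M\leq1/2$,
\[
\sum_{T\neq\emptyset}b_{\nu_s}(T)^2
\leq\sum_{k=2}^{W}\Big(\frac{eW}{k}\Big)^k\Big(\frac{2k}{M-k}\Big)^k
\leq\sum_{k\geq2}\Big(\frac{6W}{M}\Big)^k
\leq2\Big(\frac{6W}{M}\Big)^2.
\]
By \cref{lem:xor}, both $\nu_0$ and $\nu_1$ are within $6W/M$ of uniform, and hence within $12W/M$ of each other.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
We may assume $q\leq M/25$. The set $Q$ has at most $q^t$ subsets of size $t$. By \cref{lem:subspace}, each of them gives a piece on the left with probability at most $M^{-(t-1)}$, and likewise on the right. So
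\[
\E_K[W]\leq2\sum_{t\geq1}\frac{q^t}{M^{t-1}}=\frac{2q}{1-q/M}\leq\frac{25q}{12}.
\]
As the distribution of $K$ does not depend on $s$, convexity and \cref{lem:fixedK} give
\[
\|\mu_0-\mu_1\|_{\tv}\leq\frac{12\,\E_K[W]}{M}\leq\frac{25q}{M}.
\]
By \cref{lem:valid}, an algorithm for extremal Forrelation recovers $s$ with probability at least $2/3$. This forces $25q/M\geq1/3$, that is, $q\geq M/75$.
\end{proof}

\appendix

\section{An Upper Bound of \texorpdfstring{$O(2^{n/2})$}{O(2 to the n/2)} Queries}\label{app:upper}

The upper bound in \cref{thm:informal} is known~\cite{AA18,BGGS21}, and plays no part in the lower bound. We include the standard sampling argument, which is especially short in the extremal case.

\begin{lemma}
There is a non-adaptive algorithm that makes $4M$ queries and solves every instance of extremal Forrelation with probability at least $3/4$.
\end{lemma}
\begin{proof}
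Suppose $\forr(F,G)=(-1)^s$. The vectors $M\widehat F$ and $G$ both have squared norm $M^2$, and their inner product is $(-1)^sM^2$, so $M\widehat F=(-1)^sG$. Since $\forr$ is symmetric, also $M\widehat G=(-1)^sF$.

Draw independent uniform points $x_1,\dots,x_{2M}$ and $y_1,\dots,y_{2M}$, query $F$ on the former and $G$ on the latter, and let
\[
X_{ij}=M\,F(x_i)\,G(y_j)\,(-1)^{\langle x_i,y_j\rangle}.
\]
The two identities give $\E[X_{ij}\mid y_j]=\E[X_{ij}\mid x_i]=(-1)^s$. Two distinct $X_{ij}$ share at most one sample, and are independent given it, so they are uncorrelated. The average of all $4M^2$ of them therefore has mean $(-1)^s$ and variance at most $M^2/(4M^2)=1/4$. By Chebyshev's inequality, its sign is $(-1)^s$ with probability at least $3/4$.
\end{proof}

\end{document}
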